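\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The string tension as an exact bilocal field correlator\\ and the scalar nature of confinement in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Field Correlator Method (FCM) the string tension is an integral of the bilocal correlator over a region of microscopic size, and confinement is scalar. Both statements rest on dropping the higher cumulants. We derive their counterparts with all cumulants kept, from positivity, causality and Euclidean invariance of field strengths inserted in the Wilson loop. At any separation $R$ the static force equals a finite-time integral of the magnetic--electric correlator on one quark line, up to an explicitly bounded remainder. The spin-orbit potential obeys $|V_2'|\le\sqrt{2\delta X}/L$. Here $L\approx R$, $\delta$ is $V-RV'$ plus terms associated with the ends of the string, and $X$ is a moment of the magnetic correlator on one line. If $\delta$ and $X$ stay bounded, the remainder tends to zero with growing integration time, uniformly in $R$, and $V_2'=O(1/R)$. Thus no vector part of the confining force survives. Both bounds are optimal up to numerical factors.
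\end{abstract}

\section{Introduction}

The stochastic picture of confinement \cite{DS}, reviewed in \cite{rev,SS}, starts from the cluster expansion of the Wilson loop. When only the bilocal (Gaussian) cumulant is kept, one finds the area law with
\begin{equation}
\sigma=\frac12\int d^2z\,D(z), \label{gauss}
\end{equation}
where $D(z)$ dies out beyond the correlation length $\lambda$. Simonov \cite{S18} took (\ref{gauss}) as the basis of a self-consistent theory and tested it against seven properties of confinement. The fourth of them is that the confining interaction must be a Lorentz scalar. The neglected cumulants are estimated in \cite{S18} to be of relative order $\sigma\lambda^2$. This is power counting, and it provides no bound.

Equation (\ref{gauss}) and the scalar property are closely related. The spin-orbit interaction of heavy quarks is given exactly by two bilocal correlators on the Wilson loop \cite{EF,G,PV}. The potential $V_1'$ has both fields on one quark line, while $V_2'$ has one field on each line. They obey the Gromes relation \cite{G,BGV}
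\begin{equation}
V'(R)=V_2'(R)-V_1'(R). \label{gromes}
\end{equation}
Lorentz invariance does not say how the string tension is shared between the two terms. Vector exchange gives $V_2'\to\sigma$. Scalar confinement, and also Buchm\"uller's flux tube picture \cite{Bu}, give $V_2'\to0$. In the Gaussian approximation $-V_1'(\infty)$ is precisely the integral (\ref{gauss}) \cite{S89,BNS}.

Outside this approximation the question has been studied in two ways. The effective string theory gives $V_2'\propto1/R$ \cite{KP,PS,BGMV}, once the string action and a map from field strengths to string variables are postulated. On the lattice, Koma and Koma \cite{KK} found that $V_1'$ supplies $(77\pm1)\%$ of the string tension and $V_2'$ supplies $(15\pm2)\%$. The tail of $V_2'$ was later followed to $1.1$ fm \cite{KK2}; for a recent computation of these potentials see \cite{EW}. We know of no derivation of $V_2'\to0$ that is free of a model of the vacuum or of the string.

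In this paper the cluster expansion is not truncated and no string variables are introduced. The results are the following.
\begin{enumerate}
\item The static force equals the integral of the exact bilocal correlator on \emph{one} quark line up to a finite time $t_0$. The error is bounded explicitly in (\ref{Tb}). This is the all-order counterpart of (\ref{gauss}).
\item At every $R$ the potential $V_2'$ obeys the bound (\ref{Ta}), and the spin-spin potentials obey (\ref{Tc}).
\item Suppose the potential is linear and two quantities attached to the quark lines stay bounded as $R\to\infty$. Then the error in 1) is $O(t_0^{-1/2})$ uniformly in $R$, and $V_2'=O(1/R)$. So the scalar property is a consequence of the linear potential.
\item The bounds in 1) and on $V_2'$ are attained in an example within factors of $4$ and $2.7$.
\end{enumerate}

We take for granted that the continuum theory exists and has the standard properties A--C of Section 2. The Poincar\'e identities collected there are known \cite{G,BBP,BGV}. Combining locality with positivity of the spectrum is an old device in the theory of clustering and of Goldstone bosons \cite{AHR,KRS}. What is new is the inequalities that it yields here.

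Section 2 defines the correlators and states the theorem. Section 3 derives the sum rules that follow from causality. These are applied to the spin-dependent forces in Section 4 and to the string tension in Section 5. Section 6 compares the outcome with the Gaussian approximation, the string model and lattice data, and Section 7 concludes. Two technical proofs and the example are placed in the appendices.

\section{Basics of the field correlators on the Wilson loop}

Put a static quark at the origin and an antiquark at $z=R$. Let $|0\rangle$ be the ground state, $V(R)$ its energy, and $F=V'(R)>0$ the force. Let $P(d\omega)$ be the spectral projector of the Hamiltonian, with $\omega$ measured from $V(R)$. The gauge group and the representation play no role.

Let $f_1,f_2$ be the $x$ components of the colorelectric forces $gE_x^aT^a$ on the two sources, and let $b=gB_y^aT^a$ at the quark. These operators are Hermitian and gauge invariant. Their mean values vanish by symmetry about the $z$ axis. Their correlators are the exact averages of two field strengths inserted in an infinitely long Wilson loop, so they contain vacuum cumulants of every order. Define the measures
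\begin{equation}
d\nu_{jk}=\frac{{\rm Re}\langle0|f_jP(d\omega)f_k|0\rangle}{\omega},\quad
d\beta=\langle0|bP(d\omega)b|0\rangle,\quad
d\gamma_j={\rm Im}\langle0|bP(d\omega)f_j|0\rangle .
\end{equation}
By CP invariance $\nu_{11}=\nu_{22}\equiv\nu$. The measures $\nu_\pm=\nu\pm\nu_{12}$ belong to the operators $(f_1\pm f_2)/\sqrt2$ and are therefore positive. The Schwarz inequality gives
\begin{equation}
\Big|\int h_1h_2\,d\gamma_j\Big|^2\le\int h_1^2\,d\beta\int h_2^2\,\omega\,d\nu \label{CS}
\end{equation}
for real functions $h_1(\omega),h_2(\omega)$.

The Euclidean correlators are $G_B(t)=\int e^{-\omega t}d\beta$ and $G_j(t)=\int e^{-\omega t}d\gamma_j$. With a suitable choice of the overall sign of $b$, the spin-orbit potentials are \cite{PV,KK}
\begin{equation}
V_1'=-2\int_0^\infty t\,G_1(t)\,dt,\qquad V_2'=2\int_0^\infty t\,G_2(t)\,dt . \label{V12}
\end{equation}
The operator $b$ is renormalized at a fixed scale. The end point $t=0$ in $V_1'$ is treated in a Lorentz invariant scheme, so that (\ref{gromes}) holds. None of our estimates involves this end point.

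We use three general properties.

\medskip\noindent{\bf A. Spectrum.} At each $R$ the ground state is nondegenerate and separated by a gap. No lower bound on the gap is assumed. At large $\omega$, dimension counting gives $d\nu\sim\omega^2d\omega$ and $d\beta\sim\omega^3d\omega$ up to logarithms. We need only $\int\omega^{-4}d\nu<\infty$ and $\int\omega^{-5}d\beta<\infty$. Correlators between different lines are regular at $t=0$. The corresponding spectral integrals are understood with a factor $e^{-\eta\omega}$, $\eta\downarrow0$.

\medskip\noindent{\bf B. Causality.} An operator on the quark line commutes with an operator on the antiquark line when their real time separation satisfies $|t|<R$.

\medskip\noindent{\bf C. Euclidean invariance.} This gives (\ref{gromes}) and two further identities.

First, shift the two lines by constants $u_1,u_2$ along $x$. The energy becomes $V(\sqrt{R^2+(u_1-u_2)^2})$, whose $u_1u_2$ term is $-Fu_1u_2/R$. There is no contact term between different lines, so second order perturbation theory gives
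\begin{equation}
2\int d\nu_{12}=\frac FR . \label{rot}
\end{equation}

Second, bend both lines by the same small function $u(t)$. Then $-\ln W$ increases by $\int K(q)|\tilde u(q)|^2dq/2\pi$. Here $K(q)$ equals $-2\int\omega^2d\nu_+/(\omega^2+q^2)$ plus contact terms. These are of order $q^0$ and $q^2$ only, since a smooth loop needs only the perimeter counterterm \cite{ren}. A constant $u$ is a translation, so $K(0)=0$. A linear $u$ is a rotation, which multiplies the length of the strip by $\sqrt{1+\dot u^2}$, so $K(q)=Vq^2/2+O(q^4)$. This is the transverse combination of the relations of \cite{BBP}, see Eqs.~(23), (24) of \cite{BGV}. The two conditions fix both subtractions, and for any $p>0$
\begin{equation}
M\equiv V-\frac{2K(p)}{p^2}=4\int\frac{w}{\omega^2}\,d\nu_+,\qquad w(\omega)=\frac{p^2}{p^2+\omega^2}. \label{boost}
\end{equation}
The self-energy of the sources cancels in $M$.

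\medskip
Now fix a time $\tau>0$ that does not depend on $R$, for example $\tau\sim\lambda$. Put $p=\sqrt{20}/\tau$ and take any $L$ with $0<L<R-\tau$. Define
\begin{align}
\delta&=M-\frac{FL^2}{R}, \label{delta}\\
X&=\int\frac{w}{\omega^3}\,d\beta=\int_0^\infty\Big[\frac{t^2}2-\frac{1-\cos pt}{p^2}\Big]G_B(t)\,dt, \label{X}\\
X_>(t_0)&=\frac12\int_{t_0}^\infty(t^2-t_0^2)\,G_B(t)\,dt,\qquad
S(t_0)=2\int_0^{t_0}t\,G_1(t)\,dt . \label{S}
\end{align}
In $S$ the end point $t=0$ is treated as in $V_1'$. Let $X_z$ be the analogue of $X$ for the component $B_z$. Let $V_3$ and $V_4$ be the usual tensor and spin-spin potentials.

\medskip\noindent{\bf Theorem.} {\it Under A--C one has $\delta\ge0$ and
\begin{equation}
|V_2'|\le\frac{\sqrt{2\delta X}}{L}. \label{Ta}
\end{equation}
For $2\tau\le t_0\le L$ one has $X_>(t_0)\le10X$ and
\begin{equation}
\big|F-S(t_0)\big|\le\frac{\sqrt{2\delta X}}{L}
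+\left[X_>(t_0)\Big(\frac{40F}{t_0}+\frac{100\,\delta}{t_0^2}\Big)\right]^{1/2}. \label{Tb}
\end{equation}
Moreover,}
\begin{equation}
|V_3|\le\frac{8(X+X_z)}{L^2},\qquad |V_4|\le\frac{8(2X+X_z)}{L^2}. \label{Tc}
\end{equation}

\section{Sum rules from causality}

\noindent{\bf Lemma 1.} {\it Let $m$ be a tempered real measure on $[0,\infty)$ such that the distribution $\int\cos\omega t\,dm$ equals a constant $c_0$ for $|t|<R$. Let $\varphi$ be an even entire function of exponential type less than $R$, polynomially bounded on the real axis. Then}
\[
\lim_{\eta\downarrow0}\int\varphi(\omega)\,e^{-\eta\omega}\,dm=c_0\,\varphi(0).
\]
The proof is in Appendix 1.

For Hermitian $O_1,O_2$ write $\langle0|O_1P(d\omega)O_2|0\rangle=dm'+i\,dm''$. Then
\[
\langle0|[O_1(t),O_2(0)]|0\rangle=2i\int(\cos\omega t\,dm''-\sin\omega t\,dm').
\]
When the operators lie on different lines, the even and odd parts vanish separately for $|t|<R$, by property B. For the pair $b,f_2$ the cosine transform of $\gamma_2$ is therefore zero in this interval. For the pair $f_1,f_2$ the cosine transform of $\nu_{12}$ has zero derivative there, so it is a constant. Lemma 1 with $\varphi=1$, together with (\ref{rot}), shows that the constant is $F/2R$. Hence for every $\varphi$ as in Lemma 1
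\begin{equation}
\int\varphi\,d\gamma_2=0,\qquad \int\varphi\,(d\nu_+-d\nu_-)=\frac FR\,\varphi(0). \label{SR}
\end{equation}

To cut off high frequencies without leaving this class of functions we use
\begin{equation}
\chi(\omega)=\frac{6}{\omega^2\tau^2}\Big(1-\frac{\sin\omega\tau}{\omega\tau}\Big).
\end{equation}
This function is even and entire of type $\tau$, with $\chi(0)=1$. It is shown in Appendix 1 that
\begin{equation}
\frac1{1+\omega^2\tau^2/3}\le\chi(\omega)\le w(\omega). \label{chi}
\end{equation}
From now on $s=\sin(\omega L/2)$ and $c=\cos(\omega L/2)$.

\medskip\noindent{\bf Lemma 2.}
\begin{equation}
0\le4\int\frac{\chi}{\omega^2}\,\big(c^2\,d\nu_++s^2\,d\nu_-\big)\le\delta . \label{def}
\end{equation}

\noindent{\it Proof.} The function $\varphi=\chi s^2/\omega^2$ has type $\tau+L<R$, and $\varphi(0)=L^2/4$. Write $c^2d\nu_++s^2d\nu_-=d\nu_+-s^2(d\nu_+-d\nu_-)$. By (\ref{SR}) the middle expression in (\ref{def}) equals $4\int\chi\,\omega^{-2}d\nu_+-FL^2/R$. By (\ref{chi}) and (\ref{boost}) the first term is at most $M$. $\square$

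\medskip
For a linear potential the two terms of $\delta$ in (\ref{delta}) are each close to $\sigma R$, and they cancel. This cancellation is how confinement enters.

We also need a bound on the low frequency electric fluctuations that does not grow with $R$.

\medskip\noindent{\bf Lemma 3.} {\it For $q\ge1/L$,}
\begin{equation}
\int\frac{q^2\,\chi}{\omega^2+q^2}\,d\nu\le Fq+\frac52\,\delta q^2 . \label{low}
\end{equation}
The proof is in Appendix 2.

\section{The Lorentz nature of the confining force}

By (\ref{V12}), $V_2'=2\int\omega^{-2}d\gamma_2$. The function
\[
\varphi(\omega)=\frac1{\omega^2}\Big(1-\chi(\omega)\frac{\sin\omega L}{\omega L}\Big)
\]
is even and entire of type $\tau+L<R$. The first sum rule (\ref{SR}) therefore turns $V_2'$ into
\begin{equation}
V_2'=\frac2L\int\frac{\chi\,\sin\omega L}{\omega^3}\,d\gamma_2 . \label{V2new}
\end{equation}
Apply (\ref{CS}) with $h_1=(\chi/\omega^3)^{1/2}$ and $h_2=h_1\sin\omega L$. Since $\chi\le w$,
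\[
(V_2')^2\le\frac{4X}{L^2}\int\frac{\chi\,\sin^2\omega L}{\omega^2}\,d\nu .
\]
The factor $\sin\omega L=2sc$ contains both of the factors that appear in Lemma 2:
\[
\sin^2\omega L\;d\nu=2s^2c^2(d\nu_++d\nu_-)\le2\,(c^2d\nu_++s^2d\nu_-).
\]
So the last integral is at most $\delta/2$. This proves (\ref{Ta}). It also shows that (\ref{V2new}) converges absolutely.

We turn to the spin-spin forces. Let $b_i$ and $\bar b_i$ be the operators $gB_i^aT^a$ on the two lines, and let $\beta_i$ be their common spectral measure. Put
\[
dm_i=\omega^{-1}{\rm Re}\langle0|b_iP(d\omega)\bar b_i|0\rangle,\qquad U_i=2\int dm_i .
\]
Up to an overall sign, $V_3=U_z-U_y$ and $V_4=U_z+2U_y$ \cite{KK}. By causality the cosine transform of $m_i$ is constant for $|t|<R$. Lemma 1 then allows us to insert $\varphi=4\chi s^2/(\omega L)^2$, which has $\varphi(0)=1$, into the integral for $U_i$. The Schwarz inequality gives $|dm_i|\le d\beta_i/\omega$. Hence $|U_y|\le8X/L^2$ and $|U_z|\le8X_z/L^2$, which proves (\ref{Tc}).

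\section{The string tension from the bilocal correlator}

By (\ref{gromes}), (\ref{V12}) and (\ref{S}),
\begin{equation}
F-S(t_0)=V_2'+T,\qquad T=2\int_{t_0}^\infty t\,G_1\,dt=2\int\frac{k}{\omega^2}\,d\gamma_1, \label{split}
\end{equation}
where $k=(1+v)e^{-v}$ and $v=\omega t_0$. The same function gives $X_>(t_0)=\int k\,\omega^{-3}d\beta$. Apply (\ref{CS}) with $h_1^2=k/\omega^3$ and $h_2^2=k/\omega$:
\begin{equation}
T^2\le4X_>(t_0)\int k\,d\nu . \label{T2}
\end{equation}

For $t_0\ge2\tau$, (\ref{chi}) gives $1/\chi\le1+v^2/12$. Comparing Taylor coefficients, one finds
\[
(1+v)(1+v^2)\Big(1+\frac{v^2}{12}\Big)=1+v+\frac{13}{12}(v^2+v^3)+\frac1{12}(v^4+v^5)\le10\,e^v .
\]
Therefore $k\le10\chi/(1+v^2)$. In particular $k\le10w$, so $X_>(t_0)\le10X$. Lemma 3 with $q=1/t_0$ now gives
\[
\int k\,d\nu\le\frac{10F}{t_0}+\frac{25\,\delta}{t_0^2}.
\]
Inserting this in (\ref{T2}), and using (\ref{Ta}) in (\ref{split}), we obtain (\ref{Tb}). The theorem is proved.

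\medskip
So far no assumption about large $R$ has been made. To pass to this limit take $L=R-2\tau$, so that
\begin{equation}
\delta=(V-RF)-\frac{2K(p)}{p^2}+4\tau F\Big(1-\frac\tau R\Big). \label{dl}
\end{equation}
We impose two conditions.
\begin{itemize}
\item[(i)] {\it Linear confinement.} $F\to\sigma>0$, and $V-RF$ is bounded above. This holds, for example, for $V=\sigma R+V_0-e/R$.
\item[(ii)] {\it Locality of the string ends.} As $R\to\infty$, $K(p)$ is bounded below, and $X$ and $X_z$ are bounded above.
\end{itemize}
The condition on $K$ says that a ripple of fixed wavelength on the contour does not lower the action by an amount that grows with $R$. The condition on $X$ holds if, uniformly in $R$, $G_B(t)$ has its usual short distance behavior and falls faster than $t^{-3-\kappa}$ for some $\kappa>0$. This is much weaker than the exponential decay of correlators used in the FCM.

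Under (i) and (ii) $\delta$ is bounded, and the theorem gives the following.

\medskip\noindent{\bf Corollary.} {\it Under A--C, (i) and (ii),
\begin{equation}
V_2'=O(R^{-1}),\qquad V_1'=-F+O(R^{-1}),\qquad V_3,\,V_4=O(R^{-2}).
\end{equation}
Also $F-S(t_0)=O(t_0^{-1/2})$, uniformly in $R\ge t_0+2\tau$. Hence}
\begin{equation}
\sigma=\lim_{t_0\to\infty,\ R\ge t_0+2\tau}\;2\int_0^{t_0}t\,G_1(t)\,dt . \label{exact}
\end{equation}

If $G_B(t)\le Ct^{-4}$ at large $t$, then $X_>(t_0)\le C/3t_0$ and the error improves to $O(1/t_0)$. The integration time needed for a given accuracy does not grow with the length of the string.

For $V_2'\to0$ alone it is enough that $\delta X=o(R^2)$, and this allows a much slower decay of $G_B$. Suppose that $\delta$ and the part $t<\tau$ of (\ref{X}) are bounded. Suppose also that the gap is at least $c_1/R$, and that $G_B(t)\le Ct^{-1-\kappa}$ for $t\ge\tau$, with $0<\kappa<2$. For $t>R$ one has $G_B(t)\le G_B(R)\,e^{-c_1(t-R)/R}$. So $X=O(R^{2-\kappa})$ and $V_2'=O(R^{-\kappa/2})$.

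\section{Comparison with other approaches}

1. {\it The Gaussian approximation.} In the FCM one has \cite{S89,BNS}
\begin{align*}
V_1'&=-2\int_0^\infty dz_4\int_0^R dz_1\Big(1-\frac{z_1}R\Big)D(z_1,z_4),\\
V_2'&=\frac2R\int_0^\infty dz_4\int_0^R z_1\,dz_1\,D(z_1,z_4)+R\int_0^\infty dz_4\,D_1(R,z_4).
\end{align*}
Thus (\ref{exact}) reduces to (\ref{gauss}) in this approximation, and $V_2'$ falls as $1/R$. The higher cumulants change the function $G_1$, and with it the relation between $\sigma$ and the vacuum function $D$. The corollary shows that they cannot spoil (\ref{exact}) or slow the fall of $V_2'$, however large they are, as long as (i) and (ii) hold.

2. {\it Scalar and vector potentials.} In \cite{S18} the existence of bound states of the Dirac equation is used to show that the scalar slope must exceed the vector slope $\sigma_v$. For heavy quarks a minimally coupled vector part gives $V_2'\to\sigma_v$, so the corollary fixes $\sigma_v=0$. For equal masses $m$ the spin-orbit interaction \cite{PV,KK} is, by (\ref{gromes}),
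\[
\frac{{\bf L}\cdot{\bf S}}{m^2R}\Big(2c_FV_2'-\frac F2\Big)=-\frac{{\bf L}\cdot{\bf S}}{2m^2R}\,\big(F+O(R^{-1})\big),
\]
where $c_F$ is the colormagnetic matching coefficient. Only the Thomas precession remains at long range. The word ``scalar'' refers here to this spin structure, and not to the spin-independent corrections.

3. {\it The effective string.} The operator map of \cite{PS,BGMV} gives $G_B\sim t^{-4}$ and satisfies (i) and (ii). Appendix 3 shows that it attains (\ref{Ta}) within a factor $2.7$ and (\ref{Tb}) within a factor $4$. The same example shows that the condition $\delta X=o(R^2)$ cannot be weakened to $O(R^2)$. We do not claim that (\ref{Tc}) is optimal; the string model predicts $R^{-5}$ \cite{BGMV}.

4. {\it Lattice data.} If $V_2'\ge\sigma_v>0$ at some $R$, then (\ref{Ta}) requires $\delta X\ge\sigma_v^2L^2/2$. The constant part of $V_2'$ found in \cite{KK,KK2} must therefore be a feature of intermediate distances, unless $\delta X$ grows as $R^2$. This can be tested directly. By (\ref{boost}), $M/4$ is given by the time integral (\ref{X}) with $G_B$ replaced by the electric correlator $\int\omega e^{-\omega t}d\nu_+$. So both sides of (\ref{Ta}) are built from the force and from bilocal correlators at nonzero separation. A change in the normalization of $b$ multiplies both sides by the same factor.

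\section{Conclusions}

The FCM asserts that the string tension is produced by a bilocal correlator at microscopic distances, and that the resulting force is scalar. We have shown that both assertions have exact forms, (\ref{Tb}) and (\ref{Ta}), which hold at every separation and need no assumption on the size of the higher cumulants. The correlator has to be taken on the Wilson loop. With a linear potential and local string ends, the whole string tension then resides in the correlator on a single quark line.

Several questions remain open. We have not proved that the potential is linear, and we have not derived condition (ii) from the QCD Lagrangian; Appendix 3 shows that some condition on $X$ is necessary. The results concern static sources and the $1/m^2$ potentials, not light quarks. They do not bear on Casimir scaling, and they do not refine the numerical estimate of $\Lambda_{QCD}/\sqrt\sigma$ made in \cite{S18}.

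\section*{Appendix 1. Proof of Lemma 1 and of the bounds on $\chi$}

By the Paley--Wiener--Schwartz theorem, $\varphi$ is the Fourier transform of a distribution supported in $[-r,r]$ with $r<R$. The cosine transform of $\varphi\,dm$ is the convolution of this distribution with the cosine transform of $m$. It therefore equals $c_0\varphi(0)$ for $|t|<R-r$. So it is enough to treat $\varphi=1$, with the cosine transform equal to $c_0$ on some interval around $t=0$.

Write $e^{-\eta\omega}=\int P_\eta(t)\cos\omega t\,dt$, where $P_\eta=\eta/\pi(t^2+\eta^2)$. Let $\theta$ be a smooth even function, supported in that interval and equal to 1 near $t=0$. The part $\theta P_\eta$ contributes $c_0\int\theta P_\eta\,dt$, which tends to $c_0$. The function $(1-\theta)P_\eta$ and each of its derivatives have $L^1$ norm $O(\eta)$. Its cosine transform is thus bounded by $C_n\eta(1+\omega)^{-n}$ for every $n$. Since $m$ is tempered, this part tends to zero. $\square$

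\medskip
To prove (\ref{chi}) put $u=\omega\tau$. The Taylor bounds for $\sin u$ give
\[
1-\frac{u^2}{20}\le\chi\le1-\frac{u^2}{20}+\frac{u^4}{840}.
\]
For $u\ge4$ the bound $|\sin u|\le1$ gives $4.5/u^2\le\chi\le7.5/u^2$.

For $u\le4$ one has $(1-u^2/20)(1+u^2/3)=1+u^2(17-u^2)/60\ge1$. For $u\ge4$ one has $\chi\ge3/u^2$. This proves the lower bound.

For the upper bound put $\xi=u^2/20$, so that $w=1/(1+\xi)$. For $\xi\le1$ one has $(1+\xi)\chi\le1-\xi^2(11-10\xi)/21\le1$. For $\xi\ge1$ one has $\chi\le3/(8\xi)\le w$.

\section*{Appendix 2. Proof of Lemma 3}

Introduce $x=\omega L$, $y=qL\ge1$, $d\rho_\pm=(R/F)\chi\,d\nu_\pm$ and $\varepsilon=\delta R/(FL^2)$. Then (\ref{SR}) and (\ref{def}) read
\begin{equation}
\int\psi(x)\,(d\rho_+-d\rho_-)=\psi(0),\qquad
\int\frac{c^2d\rho_++s^2d\rho_-}{x^2}\le\frac\varepsilon4 , \label{red}
\end{equation}
for even entire $\psi$ of type at most 1 that are $O(x^{-2})$ on the real axis. Define
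\[
Y=y^2\int\frac{d\rho_++d\rho_-}{x^2+y^2},\qquad J=1-y^2\int\frac{d\rho_+-d\rho_-}{x^2+y^2},
\]
\[
E=y^2\int\frac{c^2d\rho_++s^2d\rho_-}{x^2+y^2},\qquad
Z=y^2\int\frac{\sin x}{x}\;\frac{d\rho_+-d\rho_-}{x^2+y^2}.
\]
All these integrals converge absolutely by property A. We use the two functions
\[
\psi_1=\frac{\cosh y-\cos x}{x^2+y^2},\qquad
\psi_2=\frac1{x^2+y^2}\Big(\frac{\sinh y}{y}-\frac{\sin x}{x}\Big).
\]
They are entire, because the numerators vanish at $x=\pm iy$. Note that
\[
\cos x\,(d\rho_+-d\rho_-)=2(c^2d\rho_++s^2d\rho_-)-(d\rho_++d\rho_-).
\]
The sum rules for $\psi_1$ and $\psi_2$ therefore give
\[
Y+1=J\cosh y+2E,\qquad J\,\frac{\sinh y}{y}=1-Z .
\]
Eliminating $J$, we find
\begin{equation}
Y+1=(1-Z)\,y\coth y+2E . \label{Y}
\end{equation}

By (\ref{red}), $E\le\varepsilon y^2/4$. To bound $Z$, use $|\sin x|\le2|c|$ on $\rho_+$ and $|\sin x|\le2|s|$ on $\rho_-$. The Schwarz inequality then gives
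\[
|Z|\le2\left[\int\frac{c^2d\rho_++s^2d\rho_-}{x^2}\right]^{1/2}
\left[\int\frac{y^4\,(d\rho_++d\rho_-)}{(x^2+y^2)^2}\right]^{1/2}\le\sqrt{\varepsilon Y}.
\]
Since $y\coth y\le1+y$, Eq.~(\ref{Y}) yields
\[
Y\le y+(1+y)\sqrt{\varepsilon Y}+\frac{\varepsilon y^2}2
\le y+\frac Y2+\frac{\varepsilon(1+y)^2}2+\frac{\varepsilon y^2}2 .
\]
For $y\ge1$ this implies $Y\le2y+5\varepsilon y^2$. The left side of (\ref{low}) equals $FY/2R$, so it is at most $FqL/R+\frac52\delta q^2$. Since $L<R$, the lemma follows. $\square$

\section*{Appendix 3. Optimality of the bounds}

Take a free string with transverse displacement $\zeta(z,t)$ and fixed ends. Following \cite{KP,PS}, put
\[
f_1=\sigma\partial_z\zeta(0,t),\qquad f_2=-\sigma\partial_z\zeta(R,t),\qquad b=-a\dot f_1,
\]
with a constant $a>0$. The levels are $\omega_n=n\pi/R$, $n\ge1$. Each carries the weight $\sigma/R$ in $\nu$ and $(-1)^{n+1}\sigma/R$ in $\nu_{12}$. Further,
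\[
d\gamma_j=a\omega^2d\nu_{1j},\qquad d\beta=a^2\omega^3d\nu .
\]
Properties A and B hold. So do (\ref{rot}) and (\ref{boost}), with $V=\sigma R$ and $K(q)=\sigma q\tanh(qR/2)$. The Gromes relation is met through a contact term in $V_1'$, as in \cite{PS}.

One finds $V_2'=2a\int d\nu_{12}=a\sigma/R$. For $R\to\infty$ and $L\uparrow R-\tau$,
\[
X\to\frac{a^2\sigma p}{2},\qquad \delta\to2\sigma\tau-\frac{2\sigma}p=\frac{2\sigma}{p}\,(\sqrt{20}-1).
\]
The ratio of the two sides of (\ref{Ta}) tends to $[2(\sqrt{20}-1)]^{1/2}<2.7$.

In the same limit $\int k\,d\nu\to2\sigma/(\pi t_0)$. Hence
\[
F-S(t_0)\to\frac{4a\sigma}{\pi t_0},\qquad X_>(t_0)\to\frac{2a^2\sigma}{\pi t_0}.
\]
For large $t_0$ the ratio of the two sides of (\ref{Tb}) tends to $\sqrt{5\pi}<4$.

Finally, let $a$ depend on the distance, $a=R$. The general properties and condition (i) still hold, but $\delta X\propto R^2$ and $V_2'=\sigma$. So a long range vector force is possible at exactly the threshold given by (\ref{Ta}).

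\begin{thebibliography}{99}
\bibitem{DS} H.~G.~Dosch, Phys. Lett. B {\bf 190}, 177 (1987); H.~G.~Dosch and Yu.~A.~Simonov, Phys. Lett. B {\bf 205}, 339 (1988); Yu.~A.~Simonov, Nucl. Phys. B {\bf 307}, 512 (1988).
\bibitem{rev} A.~Di Giacomo, H.~G.~Dosch, V.~I.~Shevchenko and Yu.~A.~Simonov, Phys. Rept. {\bf 372}, 319 (2002), hep-ph/0007223.
\bibitem{SS} Yu.~A.~Simonov and V.~I.~Shevchenko, arXiv:0902.1405.
\bibitem{S18} Yu.~A.~Simonov, {\it Field Correlator Method for the confinement in QCD}, arXiv:1804.08946.
\bibitem{EF} E.~Eichten and F.~Feinberg, Phys. Rev. D {\bf 23}, 2724 (1981).
\bibitem{G} D.~Gromes, Z. Phys. C {\bf 26}, 401 (1984).
\bibitem{PV} A.~Pineda and A.~Vairo, Phys. Rev. D {\bf 63}, 054007 (2001), hep-ph/0009145.
\bibitem{BGV} N.~Brambilla, D.~Gromes and A.~Vairo, Phys. Rev. D {\bf 64}, 076010 (2001), hep-ph/0104068.
\bibitem{Bu} W.~Buchm\"uller, Phys. Lett. B {\bf 112}, 479 (1982).
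\bibitem{S89} Yu.~A.~Simonov, Nucl. Phys. B {\bf 324}, 67 (1989).
\bibitem{BNS} A.~M.~Badalian, A.~V.~Nefediev and Yu.~A.~Simonov, arXiv:0807.3320.
\bibitem{KP} J.~B.~Kogut and G.~Parisi, Phys. Rev. Lett. {\bf 47}, 1089 (1981).
\bibitem{PS} G.~P\'erez-Nadal and J.~Soto, Phys. Rev. D {\bf 79}, 114002 (2009), arXiv:0811.2762.
\bibitem{BGMV} N.~Brambilla, M.~Groher, H.~E.~Martinez and A.~Vairo, Phys. Rev. D {\bf 90}, 114032 (2014), arXiv:1407.7761.
\bibitem{KK} Y.~Koma and M.~Koma, Nucl. Phys. B {\bf 769}, 79 (2007), hep-lat/0609078.
\bibitem{KK2} Y.~Koma and M.~Koma, arXiv:0911.3204.
\bibitem{EW} M.~Eichberg and M.~Wagner, arXiv:2611.34836.
\bibitem{BBP} A.~Barchielli, N.~Brambilla and G.~M.~Prosperi, Nuovo Cim. A {\bf 103}, 59 (1990).
\bibitem{AHR} H.~Araki, K.~Hepp and D.~Ruelle, Helv. Phys. Acta {\bf 35}, 164 (1962).
\bibitem{KRS} D.~Kastler, D.~W.~Robinson and A.~Swieca, Commun. Math. Phys. {\bf 2}, 108 (1966).
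\bibitem{ren} A.~M.~Polyakov, Nucl. Phys. B {\bf 164}, 171 (1980); V.~S.~Dotsenko and S.~N.~Vergeles, Nucl. Phys. B {\bf 169}, 527 (1980).
\end{thebibliography}

\end{document}
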